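# Universal scaling laws for correlated decay without the Markov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emitters that share an environment can lose energy much faster than independent ones. The known laws for the largest possible decay rate rest on a Lindblad equation, which fails once collective decay outpaces the memory of the bath. We determine the maximal time-averaged rate, up to universal constants, for the exact dynamics of $N$ qubits exchanging excitations with an arbitrary bosonic bath that starts in its vacuum. The rate is $N/T_\star$, where $T_\star$ is the time that $N$ classical antennas need to radiate $N$ quanta. No assumption of weak coupling, symmetry or delocalization is made. For $D$-dimensional atomic arrays in free space, ordered or disordered, we obtain matching bounds at every size, including retardation and counter-rotating terms. The law $N^{3/2-1/(2D)}$ holds up to a cooperation size. Beyond it, the maximal rate per atom saturates at the scale $\Gamma_0^{2/3}\omega_0^{1/3}$ in two dimensions and $(\Gamma_0\omega_0)^{1/2}$ in three, where $\Gamma_0$ and $\omega_0$ are the atomic linewidth and frequency.

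---

How fast a large quantum system can radiate matters both for collective light sources and for the lifetime of quantum registers. Dicke solved the permutation-symmetric case [1]. Mok *et al.* [2] treated a general Lindblad equation with decoherence matrix $\boldsymbol\Gamma$. They showed that the maximal decay rate is of order $N\|\boldsymbol\Gamma\|$ if the brightest eigenvector of $\boldsymbol\Gamma$ is delocalized. For free-space lattices they found

$$R_\star\sim\Gamma_0N^{\frac32-\frac1{2D}}.\tag{1}$$

Rusconi *et al.* [3] lowered the upper bound to $N\|\boldsymbol\Gamma\|$, extended Eq. (1) to dense clouds, and interpreted it through the optical depth. Their argument also needs a Lindblad equation and delocalization.

The Lindblad equation cannot describe the large-$N$ limit of Eq. (1) for $D\ge2$, because the decay time shrinks while the photon transit time grows. Reference [2] estimates the size at which the two meet, in the spirit of the cooperation length of Arecchi and Courtens [4], and makes no claim beyond it. Collective emission with memory has been studied in particular models. These include chiral waveguides, where simulations and mean-field theory show a plateau in the emission rate [5], other delayed waveguides [6], photonic band edges [7], and lossy cavities [8]. We know of no general two-sided bound in this regime.

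Here we prove such a bound for the full system–bath dynamics, removing both the Markov and the delocalization hypotheses. The law $N\|\boldsymbol\Gamma\|$ is its short-memory limit. We then derive Eq. (1) from the atom–field Hamiltonian, for every arrangement with a minimum spacing and bounded aspect ratio, and find the law that replaces it in larger systems. All proofs are in the Supplementary Information (SI).

**Theory background.** We set $\hbar=1$ and consider

$$H(t)=H_q(t)+H_B+\sum_{j=1}^N\big[\sigma_j^+a(g_j)+\sigma_j^-a^\dagger(g_j)\big].\tag{2}$$

The qubit Hamiltonian $H_q(t)$ is piecewise continuous in time. As in Ref. [2], it commutes with $\hat n=\sum_j\sigma_j^+\sigma_j^-$ and is otherwise arbitrary. The bath Hamiltonian $H_B$ is the second quantization of any self-adjoint one-boson operator $h$. The couplings $g_j$ are arbitrary one-boson vectors of finite norm, not all zero, and $[a(f),a^\dagger(g)]=\langle f,g\rangle$. The bath starts in its vacuum. Its memory kernel is the $N\times N$ matrix

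$$K_{ij}(s)=\langle g_i,e^{-ihs}g_j\rangle .$$

Let $\mathcal N(t)=\langle\hat n\rangle_0-\langle\hat n\rangle_t$ be the number of excitations lost, and $R(t)=\dot{\mathcal N}(t)$ the instantaneous rate. Let $\mathcal N_\star(t)$ be the supremum of $\mathcal N(t)$ over initial qubit states and over $H_q$. The maximal decay rate is

$$R_\star=\sup_{t>0}\ \mathcal N_\star(t)/t .\tag{3}$$

For a Lindblad equation, this definition gives exactly the $R_\star$ of Ref. [2]: the rate then depends only on the current state, and the supremum is reached as $t\to0$.

**Lower and upper bounds.** We compare the qubits with classical antennas. Replacing each $\sigma_j^-$ by a prescribed amplitude $u_j(s)$ puts the bath in a coherent state, with interaction-picture amplitude

$$\alpha_u(t)=\sum_j\int_0^tu_j(s)\,g_j(s)\,ds,\qquad g_j(s)\equiv e^{ihs}g_j,$$

up to a factor $-i$. The largest number of quanta that unit antennas can radiate is

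$$\mathcal E(t)=\sup_{|u_j(s)|\le1}\|\alpha_u(t)\|^2=\sup_{|u_j(s)|\le1}\int_0^t\!\!\int_0^tu(s)^\dagger K(s-s')\,u(s')\,ds\,ds'.\tag{4}$$

Our first main result is that, for every bath, every $N$ and every $t>0$,

$$\left[\frac4{\mathcal E(t)}+\frac2N\right]^{-1}\le\ \mathcal N_\star(t)\ \le\ \min\Big\{N,\ \frac4\pi\,\mathcal E(t)\Big\}.\tag{5}$$

*Upper bound from Grothendieck's inequality.* Integrating the Heisenberg equation of the bath, as is done to bound photon numbers in Ref. [9], expresses $\mathcal N(t)$ as the quadratic form in Eq. (4) with vector-valued amplitudes. The little Grothendieck inequality [10] limits the advantage of vectors over numbers to $4/\pi$ (Sec. A.1).

*Lower bound from a solvable protocol.* Averaging by fast control, the principle behind dynamical decoupling [11], turns half of the Dicke ladder into an exact harmonic oscillator. This oscillator can be made to emit into any classical waveform, with its back-action compensated exactly (Sec. A.2). The protocol uses strong many-body control. Its role is to show that no bound valid for all $H_q$ can improve on Eq. (5) by more than a constant. Lower bounds that need no control are given below.

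**Universal scaling laws.** The function $\mathcal E$ increases continuously from $0$ to $\infty$. Define $T_\star$ by $\mathcal E(T_\star)=N$. With no further hypothesis, Eq. (5) implies (Sec. A.3)

$$\boxed{\ \frac{N}{6T_\star}\le R_\star\le\frac{2N}{T_\star}\ }\tag{6}$$

This law has a spectral form. Broaden the bath spectrum by a linewidth $\kappa>0$, as in the theory of the Zeno effect [12]:

$$\boldsymbol\Gamma_\kappa(\omega)=\int_{-\infty}^\infty K(s)\,e^{i\omega s-\kappa|s|}ds,\qquad\Gamma_{\max}(\kappa)=\max_\omega\|\boldsymbol\Gamma_\kappa(\omega)\|.$$

Let $v$ be a normalized top eigenvector at a maximizing frequency. Following Ref. [2], we measure its delocalization by $1+\Delta_\kappa^2=N/\|v\|_1^2$. The equation $\Omega=\Gamma_{\max}(\Omega)$ has a unique solution, and

$$\frac{N\Omega}{23\,(1+\Delta_\Omega^2)}\le R_\star\le\frac{N\Omega}{\ln2}.\tag{7}$$

So the law $R_\star\sim N\Gamma_{\max}$ survives at any coupling strength, provided the decoherence matrix is broadened by the collective rate itself. We also obtain $R_\star\le N\Gamma_{\max}(0^+)$, which extends the upper bound of Ref. [3] to exact dynamics with the same constant.

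For delocalized decay, control gains at most a logarithm. Suppose that $\Delta_\kappa\le\Delta$ for all $\kappa\ge\Omega$, and set

$$\mathcal L=1+\max\Big\{0,\ \ln\frac{\|K(0)\|^{1/2}}{\Omega}\Big\},\qquad\kappa_1=16\sqrt{1+\Delta^2}\;\mathcal L\,\Omega .$$

There are a product state and a constant frequency $\omega$ such that evolution with $H_q=\omega\hat n$ gives (Sec. A.4)

$$\sup_t\frac{\mathcal N(t)}t\ \ge\ \frac{N\,\Gamma_{\max}(\kappa_1)}{32(1+\Delta^2)}\ \ge\ \frac{N\Omega}{512\,(1+\Delta^2)^{3/2}\mathcal L}.\tag{8}$$

As an example, give any matrix $\boldsymbol\Gamma\succeq0$ a memory time $\tau$ through $K(s)=\boldsymbol\Gamma\,e^{-i\omega_0s-|s|/\tau}/2\tau$. Let $Q=\max_{|z_j|\le1}z^\dagger\boldsymbol\Gamma z$. By the Cauchy–Schwarz inequality, the optimal amplitude is $u(s)=ze^{-i\omega_0s}$, so $\mathcal E(t)=Q[t-\tau(1-e^{-t/\tau})]$. Equation (6) gives

$$R_\star\sim\min\big\{Q,\ \sqrt{NQ/\tau}\big\}.$$

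For delocalized decay $Q\sim N\|\boldsymbol\Gamma\|$, and $\tau\to0$ recovers the law of Ref. [2].

**Maximal decay rate of atomic arrays in free space.** Write the atomic positions as $\mathbf r_j=(\mathbf x_j,\mathbf y_j)\in\mathbb R^D\times\mathbb R^{3-D}$, with $D\in\{1,2,3\}$. We assume only that, for fixed lengths $d$ and $r_0$,

$$|\mathbf r_i-\mathbf r_j|\ge d\quad(i\neq j),\qquad|\mathbf x_j|\le r_0N^{1/D},\qquad|\mathbf y_j|\le r_0 .\tag{9}$$

This covers lattices, lattices with vacancies or displaced atoms, and amorphous samples. The field has $h=ck$, with $k=|\mathbf k|$, and the electric-dipole couplings are

$$g_j(\mathbf k)=g(\mathbf k)e^{-i\mathbf k\cdot\mathbf r_j},\qquad|g(\mathbf k)|^2=\frac{3\Gamma_0ck}{16\pi^2k_0^3}\big(1-|\hat{\mathbf k}\cdot\boldsymbol\wp|^2\big)\,\chi(k/k_0).$$

Here $k_0=\omega_0/c$ and $\boldsymbol\wp$ is the unit polarization vector. The form factor $\chi\ge0$ is smooth on $[0,\infty)$, vanishes beyond some $\Lambda$, and has $\chi(1)=1$.

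We treat two models. The *rotating-wave model* is Eq. (2), with arbitrary $H_q(t)$. The *full model*, for real $\boldsymbol\wp$, is

$$H=\omega_0\hat n+H_B+\sum_j\sigma_j^x\big[a(g_j)+a^\dagger(g_j)\big]+\sum_{i\ne j}J_{ij}\sigma_i^x\sigma_j^x .\tag{10}$$

The matrix $J$ is real and symmetric, with zero diagonal and $\|J\|\le C_J\Gamma_0$. It may be zero, or it may be the self-polarization term of the dipole gauge. In this model, Eq. (3) is maximized over states and times only.

Define

$$\Omega_D=\Gamma_0\,\min\{N^{1/D},\ell_c\}^{\frac{D-1}2},\qquad\ell_c=(\omega_0/\Gamma_0)^{\frac2{D+1}}.$$

Our second main result is the following. There are positive constants $c_1,c_2,\epsilon,\gamma_0$, depending only on $k_0d$, $k_0r_0$, $\chi$ and $C_J$, such that in both models, for every $N$, every arrangement obeying Eq. (9), and every $\Gamma_0\le\gamma_0\omega_0$:

1. Every initial atomic state satisfies $\mathcal N(t)\le c_2N\Omega_Dt$ at all times. For $D=2,3$, the instantaneous rate also satisfies $|R(t)|\le c_2N\Omega_D$ at all times.
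2. For a suitable unit vector $\mathbf e$, the product state $\bigotimes_j(|{\downarrow}\rangle+e^{ik_0\mathbf e\cdot\mathbf r_j}|{\uparrow}\rangle)/\sqrt2$ satisfies $\mathcal N(t)\ge c_1N\Omega_Dt$ at some $t>0$. No control is applied: $H_q=\omega_0\hat n$ in Eq. (2). For $D=2,3$ one can take $t=\epsilon/\Omega_D$, by which time a fixed fraction of the atoms has decayed.

The trial state is the one used in Refs. [2,3]. Together, the two statements give

$$\boxed{\ R_\star\sim\min\Big\{\Gamma_0N^{\frac32-\frac1{2D}},\ \ N\,\Gamma_0^{\frac2{D+1}}\,\omega_0^{\frac{D-1}{D+1}}\Big\}\ }\tag{11}$$

uniformly in $N$ and $\omega_0/\Gamma_0$. The proof is in Sec. B.

**Experimental implications.**

*(1) Range of the Markovian law.* The crossover $N^{1/D}\sim\ell_c$ agrees with the validity estimate in the SI of Ref. [2]. Equation (11) proves that Eq. (1) holds up to this size and, for $D\ge2$, fails beyond it. For $\omega_0/\Gamma_0=10^8$, $\ell_c$ is $10^4$ in 3D and about $2\times10^5$ in 2D. We have not evaluated the constants that multiply these scales.

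*(2) Large registers.* Equation (1) lets the worst-case decay rate per qubit diverge with $N$. In the exact dynamics this rate is bounded independently of $N$, for all entangled initial states, although the bound is much larger than $\Gamma_0$.

*(3) Structured reservoirs.* In a cavity, $Q=N^2\Gamma_0$ in the example above, and $R_\star$ crosses over from $N^2$ to the vacuum-Rabi scaling $N^{3/2}$. At a band edge, $K_{ij}(s)\propto e^{-i\omega_0s}(1+is/\tau)^{-1/2}$ gives $\mathcal E(t)\sim N^2t^{3/2}$ for $t\ge\tau$. Hence $R_\star\sim N^{5/3}$ while $T_\star\ge\tau$. The exponent found by John and Quang [7] is therefore optimal over all states and excitation-conserving controls.

**Outlook.** In a general bath, our law concerns the rate averaged from the initial time. We have matched it with a bound on the instantaneous rate only for 2D and 3D arrays, and a general law for that rate remains open. It would also be useful to treat thermally occupied baths, and to find the dependence of the constants in Eq. (11) on the density.

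---

# Supplementary Information

## A. General theory

Sections A.1 and A.2 prove Eq. (5). Section A.3 derives Eqs. (6) and (7), and Sec. A.4 proves Eq. (8).

### A.1 The radiated field and the upper bound

To cover both models, take any qubit Hamiltonian and the coupling $V=\sum_j[X_j^\dagger a(g_j)+X_ja^\dagger(g_j)]$, with $X_j=\sigma_j^-$ or $X_j=\sigma_j^x$. By linearity we may take a pure initial state $\Psi=\psi\otimes|\mathrm{vac}\rangle$. Write $\Psi_t=U_t\Psi$ for the evolved state.

In the interaction picture, the $n$th Dyson term contains at most $n$ bosons and has norm at most $(\mathrm{const}\cdot t)^n/\sqrt{n!}$. All moments of the boson number $\hat n_B$ are therefore finite, and the Heisenberg equation for $a(f)$ can be integrated on $\Psi$. The free part annihilates the vacuum, leaving

$$U_t^\dagger a(f)\Psi_t=-i\sum_j\int_0^t\langle f,e^{-ih(t-s)}g_j\rangle\,\xi_j(s)\,ds,\qquad\xi_j(s)=U_s^\dagger X_j\Psi_s .\tag{A1}$$

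The vectors $\xi_j(s)$ are continuous in $s$ and have norm at most 1. Summing squared norms over an orthonormal basis of modes gives

$$\langle\hat n_B\rangle_t=\|\Xi_t\|^2,\qquad\Xi_t=\sum_j\int_0^tg_j(s)\otimes\xi_j(s)\,ds.\tag{A2}$$

Likewise, if a projector $P$ commutes with $h$, the number of bosons in its range is $\|(P\otimes1)\Xi_t\|^2$. Projecting the second factor onto $\Psi$ gives

$$\langle\hat n_P\rangle_t\ge\|P\alpha_v(t)\|^2,\qquad v_j(s)=\langle X_j\rangle_s .\tag{A3}$$

Taking $f=g_i$ in Eq. (A1) bounds the field at the qubits:

$$F(t)\equiv\Big(\sum_i\|a(g_i)\Psi_t\|^2\Big)^{1/2}\le\sqrt N\int_0^t\|K(s)\|\,ds.\tag{A4}$$

The complex little Grothendieck inequality [10] states that, for a finite matrix $A\succeq0$ and Hilbert-space vectors with $\|\xi_a\|\le1$,

$$\sum_{a,b}A_{ab}\langle\xi_a,\xi_b\rangle\le\frac4\pi\max_{|z_a|\le1}\sum_{a,b}A_{ab}\bar z_az_b .$$

Approximate the $\xi_j$ uniformly by step functions on intervals $I$, and let $A$ be the Gram matrix of the vectors $\int_Ig_j(s)ds$. This gives $\|\Xi_t\|^2\le(4/\pi)\mathcal E(t)$. Equation (2) conserves $\hat n+\hat n_B$, so $\mathcal N(t)=\langle\hat n_B\rangle_t\le N$. This proves the upper bound in Eq. (5).

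### A.2 Proof of the lower bound

**Reachable couplings.** Let $\mathcal C$ be the convex hull of the tuples $(W^\dagger\sigma_j^-W)_{j=1}^N$, where $W$ runs over qubit unitaries that commute with $\hat n$. We claim that, for any piecewise continuous path $A:[0,t]\to\mathcal C$, the number of bosons emitted under

$$V_A(s)=\sum_jA_j(s)\,a^\dagger(g_j(s))+\mathrm{h.c.}$$

is at most $\mathcal N_\star(t)$.

A continuous, piecewise smooth path $W(s)$ with $W(0)=1$ is generated by the admissible Hamiltonian $H_q=i\dot WW^\dagger$. The interaction-picture Hamiltonian is then $V_A$ with $A_j=W^\dagger\sigma_j^-W$.

For a general $A$, divide $[0,t]$ into $n$ equal intervals, and write $A$ at each left endpoint as a finite convex combination. Within the interval, hold each unitary of the combination for a time proportional to its weight. The group of these unitaries is connected, so they can be joined by smooth ramps of total duration at most $t/n$. The resulting couplings $A^{(n)}$ are uniformly bounded and converge to $A$ in the weak-$*$ topology of $L^\infty$.

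Products of their matrix elements at separate time variables then also converge weak-$*$. Each Dyson term is a finite sum of integrals of such products against fixed integrable vector-valued functions, so it converges in norm. At most $N$ bosons are ever present, so the Dyson series converges uniformly in $n$ and $\hat n_B$ is bounded. The emitted number therefore converges, which proves the claim.

**An exact oscillator.** The convex set $\mathcal C$ is invariant under conjugation by unitaries that commute with $\hat n$. It is also invariant under $A_j\mapsto z_jA_j$ whenever all $|z_j|\le1$. For phases this follows from local $z$ rotations, and the general case follows by convexity.

Averaging over qubit permutations shows that $\mathcal C$ contains the tuple whose entries all equal $S^-/N$, where $S^-=\sum_j\sigma_j^-$. Let $P_m$ project onto $\hat n=m$. Conjugation by $\sum_m\varepsilon_1\cdots\varepsilon_mP_m$, with $\varepsilon_m=\pm1$, multiplies the block $S^-P_m$ by $\varepsilon_m$. Averaging over these signs multiplies each block by any chosen $r_m\in[0,1]$.

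Put $M=\lceil N/2\rceil$. Choose $r_m^2=(N-M+1)/(N-m+1)$ for $m\le M$, and $r_m=0$ otherwise. Call the resulting operator $B$. Symmetric Dicke states obey $S^-|m\rangle=\sqrt{m(N-m+1)}\,|m-1\rangle$, so

$$B|m\rangle=\lambda\sqrt m\,|m-1\rangle\quad(m\le M),\qquad\lambda=\frac{\sqrt{N-M+1}}N .$$

Every tuple $(z_jB)_j$ with $|z_j|\le1$ lies in $\mathcal C$. Starting from $|M\rangle\otimes|\mathrm{vac}\rangle$, the dynamics is exactly that of an oscillator $b$ with Hamiltonian $\lambda\,b\,a^\dagger(f(s))+\mathrm{h.c.}$, where $f(s)=\sum_jz_j(s)g_j(s)$. The state is $[\phi\,b^\dagger+a^\dagger(\beta)]^M/\sqrt{M!}$ applied to the joint vacuum, where

$$i\dot\beta=\lambda\phi f,\qquad i\dot\phi=\lambda\langle f,\beta\rangle,\qquad\phi(0)=1,\quad\beta(0)=0.\tag{A5}$$

It contains $M\|\beta\|^2$ bath bosons on average.

**Emitting a prescribed waveform.** Take step functions with $|u_j|\le1$; these suffice in Eq. (4). Write $\alpha=\alpha_u(s)$, $\mathcal E=\mathcal E(t)$ and $\mu^2=\lambda^2/(1+\lambda^2\mathcal E)$. Set

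$$\beta=-i\mu\alpha,\qquad\phi=\sqrt{1-\mu^2\|\alpha\|^2}\;e^{i\vartheta},\qquad\dot\vartheta=-\frac{\mu^2\,\mathrm{Im}\langle\dot\alpha,\alpha\rangle}{|\phi|^2},\qquad z_j=\frac{\mu u_j}{\lambda\phi},$$

with $\vartheta(0)=0$. Since $\|\alpha_u(s)\|^2\le\mathcal E$ for $s\le t$, we have $|\phi|^2\ge1-\mu^2\mathcal E=\mu^2/\lambda^2$. Hence $|z_j|\le1$.

The first equation in (A5) holds because $f=\mu\dot\alpha/(\lambda\phi)$. The second becomes $\bar\phi\dot\phi=-\mu^2\langle\dot\alpha,\alpha\rangle$, whose real and imaginary parts hold by construction. The emitted number is $M\mu^2\|\alpha_u(t)\|^2$. Taking the supremum over $u$ gives

$$\mathcal N_\star(t)\ge\frac{M\lambda^2\mathcal E}{1+\lambda^2\mathcal E}=\Big[\frac1{M\lambda^2\mathcal E}+\frac1M\Big]^{-1}.$$

Finally, $M\lambda^2\ge1/4$ and $M\ge N/2$. This completes the proof of Eq. (5).

### A.3 Proof of the scaling laws

**Time domain.** The function $\sqrt{\mathcal E}$ is Lipschitz, and it is positive for $t>0$. Concatenating two waveforms with either relative sign radiates $\|\alpha\pm e^{iht}\alpha'\|^2$. Averaging over the sign gives $\mathcal E(t+t')\ge\mathcal E(t)+\mathcal E(t')$. Thus $T_\star$ exists and is unique.

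Equation (5) gives $\mathcal N_\star(T_\star)\ge N/6$, which is the lower bound in Eq. (6). For $t\ge T_\star/2$, the upper bound follows from $\mathcal N_\star\le N$. For smaller $t$, let $n=\lfloor T_\star/t\rfloor\ge2$. Then $\mathcal E(t)\le N/n$, so

$$\frac{\mathcal N_\star(t)}t\le\frac4\pi\,\frac{n+1}n\,\frac N{T_\star}<\frac{2N}{T_\star}.$$

**Frequency domain.** By the spectral theorem,

$$[\boldsymbol\Gamma_\kappa(\omega)]_{ij}=\Big\langle g_i,\frac{2\kappa}{\kappa^2+(h-\omega)^2}\,g_j\Big\rangle .\tag{A6}$$

This matrix is continuous in $\omega$ and vanishes as $|\omega|\to\infty$, so the maximum defining $\Gamma_{\max}$ exists. Increasing $\kappa$ convolves it with a normalized Lorentzian, so $\Gamma_{\max}(\kappa)$ is nonincreasing. Equation (A6) also shows that $\kappa\Gamma_{\max}(\kappa)$ is nondecreasing. Hence $\Gamma_{\max}$ is continuous and positive, and $\Omega$ is well defined.

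For any $s_0$ and any square-integrable vector-valued functions $\zeta_j$,

$$\Big\|\sum_j\int e^{-\kappa|s-s_0|}g_j(s)\otimes\zeta_j(s)\,ds\Big\|^2\le\Gamma_{\max}(\kappa)\sum_j\int\|\zeta_j(s)\|^2ds.\tag{A7}$$

It suffices to prove this for compactly supported $\zeta_j$. Write $e^{-\kappa|s-s_0|}$ as the average of $e^{i\nu(s-s_0)}$ over a Lorentzian distribution of $\nu$. By convexity, the left side is at most

$$\sum_{i,j}\iint K_{ij}(s-s')\,e^{-\kappa|s-s'|}\langle\zeta_i(s),\zeta_j(s')\rangle\,ds\,ds'.$$

This convolution kernel has Fourier transform $\boldsymbol\Gamma_\kappa(\omega)$, so Plancherel's theorem gives Eq. (A7).

Apply Eq. (A7) to Eq. (A2), with $s_0=t/2$ and $\zeta_j=e^{\kappa|s-t/2|}\xi_j$ on $[0,t]$:

$$\langle\hat n_B\rangle_t\le N\,\Gamma_{\max}(\kappa)\,\frac{e^{\kappa t}-1}\kappa .\tag{A8}$$

Letting $\kappa\to0$ gives $R_\star\le N\Gamma_{\max}(0^+)$. Taking $\kappa=\Omega$ gives $\mathcal N_\star(t)\le N\min\{1,e^{\Omega t}-1\}\le N\Omega t/\ln2$, the upper bound in Eq. (7).

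For the lower bound, let $\omega$ be the maximizing frequency and $z_j$ the phase of the $j$th entry of the top eigenvector, with $z_j=1$ if that entry vanishes. Then

$$2\kappa\,\Big\|\sum_jz_j\int_0^\infty e^{-\kappa s-i\omega s}g_j(s)\,ds\Big\|^2=z^\dagger\boldsymbol\Gamma_\kappa(\omega)z\ge\frac{N\Gamma_{\max}(\kappa)}{1+\Delta_\kappa^2}.\tag{A9}$$

Cutting the integral into intervals of length $1/\kappa$ bounds the norm by $\sqrt{\mathcal E(1/\kappa)}/(1-e^{-1})$. At $\kappa=\Omega$ this gives

$$\mathcal E(1/\Omega)\ge\frac{(1-e^{-1})^2N}{2(1+\Delta_\Omega^2)}.$$

Insert this in Eq. (5) and use $8/(1-e^{-1})^2+2<23$ to obtain the lower bound in Eq. (7).

### A.4 Lower bound without control

We first bound the Laplace transform $\tilde K_{ij}(p)=\langle g_i,(p+ih)^{-1}g_j\rangle$. With $x=\mathrm{Re}\,p$, the Cauchy–Schwarz inequality and Eq. (A6) give

$$\|\tilde K(p)\|\le\frac{\|K(0)\|}{x},\qquad\|\tilde K'(p)\|\le\frac{\Gamma_{\max}(x)}{2x} .$$

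Let $x_1=\max\{\Omega,\|K(0)\|/\Omega\}$. The first bound is at most $\Omega$ for $x\ge x_1$. The second is at most $\Omega/2x$ for $x\ge\Omega$. Integrating it from $x$ to $x_1$ shows that $\|\tilde K(p)\|\le\Omega\mathcal L$ whenever $\mathrm{Re}\,p\ge\Omega$.

Set $\kappa=\kappa_1$ and take $\omega$ and $z$ from Eq. (A9). Evolve $\bigotimes_j(|{\downarrow}\rangle+z_j|{\uparrow}\rangle)/\sqrt2$ with $H_q=\omega\hat n$, and write

$$v_j(s)=\langle\sigma_j^-\rangle_s=\tfrac12z_je^{-i\omega s}+\delta_j(s).$$

Since $\dot v_j=-i\omega v_j+i\langle\sigma_j^za(g_j)\rangle$, we have $\|\delta(s)\|_2\le\int_0^sF$.

In $L^2(e^{-\kappa s}ds)$, a causal convolution has norm at most the supremum of its Laplace transform on $\mathrm{Re}\,p=\kappa/2$. Apply this to Eq. (A1), and then to the integration in $s$, whose transform is $1/p$:

$$\int_0^\infty e^{-\kappa s}\|\delta(s)\|_2^2\,ds\le\Big(\frac{2\Omega\mathcal L}\kappa\Big)^2\frac N\kappa .$$

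Now use Eq. (A7) at linewidth $\kappa/2$, together with $\Gamma_{\max}(\kappa/2)\le2\Gamma_{\max}(\kappa)$:

$$\Big\|\sum_j\int_0^\infty e^{-\kappa s}\delta_j(s)g_j(s)\,ds\Big\|\le\frac{\sqrt8\,\Omega\mathcal L}\kappa\sqrt{\frac{N\Gamma_{\max}(\kappa)}\kappa}.$$

Let $\bar R=\sup_t\mathcal N(t)/t$. Equation (A3) gives $\|\alpha_v(s)\|\le\sqrt{\bar Rs}$, so integration by parts yields $\|\int_0^\infty e^{-\kappa s}\dot\alpha_v\,ds\|\le\sqrt{\bar R/\kappa}$. Combining these bounds with Eq. (A9),

$$\sqrt{\bar R}\ge\sqrt{N\Gamma_{\max}(\kappa)}\left[\frac1{\sqrt{8(1+\Delta^2)}}-\frac{\sqrt8\,\Omega\mathcal L}\kappa\right].$$

At $\kappa=\kappa_1$ the second term in brackets is half the first. This and $\Gamma_{\max}(\kappa_1)\ge\Omega^2/\kappa_1$ prove Eq. (8).

## B. Atomic arrays in free space

Section B.1 bounds the memory kernel. Sections B.2 and B.3 prove statements 1 and 2 of the main text.

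We use units $c=\omega_0=1$ and write $\gamma=\Gamma_0\le1$, $L=N^{1/D}$ and $|g(\mathbf k)|^2=\gamma w(\mathbf k)$. Wavevectors are split as $\mathbf k=(\mathbf q,\mathbf p)\in\mathbb R^D\times\mathbb R^{3-D}$. Constants $C$ may change from line to line and depend only on $d$, $r_0$, $\chi$ and $C_J$.

### B.1 Decay of the memory kernel

**Reduction to a transverse integral.** Choose a smooth function $\varphi\ge0$ of unit integral, supported within distance $\min\{d/2,1/\Lambda\}$ of the origin. Its Fourier transform satisfies $|\hat\varphi|\ge\cos1$ for $k\le\Lambda$. For bounded $\Phi$ supported in $k\le\Lambda$, define the matrix

$$M[\Phi]_{ij}=\int\Phi(\mathbf k)\,e^{i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)}d^3k .$$

We claim that

$$\|M[\Phi]\|\le C\sup_{\mathbf q,\ |\mathbf y|\le2r_0+d}|I(\mathbf q,\mathbf y)|,\qquad I(\mathbf q,\mathbf y)=\int\frac{\Phi(\mathbf q,\mathbf p)}{|\hat\varphi(\mathbf q,\mathbf p)|^2}\,e^{i\mathbf p\cdot\mathbf y}\,d\mathbf p .\tag{B1}$$

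For $D=3$ there is no $\mathbf p$ integral.

To prove this, associate to $v\in\mathbb C^N$ the function $f_v=\sum_jv_j\varphi(\cdot-\mathbf r_j)$. Its summands do not overlap, so $\|f_v\|_2=\|\varphi\|_2\|v\|_2$. It is supported in $|\mathbf y|\le r_0+d/2$. If $\tilde f_v$ is its Fourier transform in $\mathbf x$ alone, then

$$v^\dagger M[\Phi]v'=\int d\mathbf q\iint\overline{\tilde f_v(\mathbf q,\mathbf y)}\,I(\mathbf q,\mathbf y-\mathbf y')\,\tilde f_{v'}(\mathbf q,\mathbf y')\,d\mathbf y\,d\mathbf y'.$$

The Cauchy–Schwarz inequality and Plancherel's theorem give Eq. (B1).

In particular $\|M[w/k]\|\le C$, because $w/k$ is bounded. So the self-polarization term $J_{ij}=\gamma M[w/k]_{ij}$, $i\ne j$, is admissible in Eq. (10).

**Dispersion.** We have $K(t)=\gamma M[we^{-ikt}]$, and we show that

$$\|K(t)\|\le C\gamma\,(1+t)^{-(3-D)/2}.\tag{B2}$$

The amplitude in Eq. (B1) is $A=w|\hat\varphi|^{-2}e^{i\mathbf p\cdot\mathbf y}$. It vanishes for $k\ge\Lambda$ and satisfies $|A|+|\nabla A|\le C$ and $|\nabla^2A|\le C/k$. Boundedness of $A$ settles $D=3$, and also $t\le1$ for any $D$. The other cases follow by standard integrations by parts [13].

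For $D=1$, use polar coordinates for $\mathbf p$ and the identity $p\,e^{-ikt}=(ik/t)\,\partial_pe^{-ikt}$. Both $kA$ and $\partial_p(kA)$ are bounded, so $|I|\le C/t$.

For $D=2$, $p$ is a scalar. Let $0\le\theta\le1$ be a fixed smooth function equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For $\eta>0$, put $\theta_\eta=\theta(p/\eta)$. Split $K=K^{\rm in}+K^{\rm out}$ by inserting $\theta_\eta$ and $1-\theta_\eta$ in the integral. Then

$$\|K^{\rm in}(t)\|\le C\gamma\eta,\qquad\|K^{\rm out}(t)\|\le C\gamma\,t^{-2}\eta^{-3}.\tag{B3}$$

The first bound is immediate from Eq. (B1). For the second, put $A_1=(1-\theta_\eta)A$ and $\rho=k/p$, so that $e^{-ikt}=(i\rho/t)\,\partial_pe^{-ikt}$. On the support of $A_1$, for $n\le2$,

$$|\partial_p^nA_1|\le C|p|^{-n},\qquad|\partial_p^n\rho|\le C|p|^{-1-n}.$$

Two integrations by parts give $|I|\le Ct^{-2}\int_{|p|\ge\eta}|p|^{-4}dp$, which proves Eq. (B3). Choosing $\eta=t^{-1/2}$ proves Eq. (B2).

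**Escape from the array.** All interatomic distances are at most $3r_0L$. For $t\ge6r_0L$, the quantity $t'=t-\hat{\mathbf k}\cdot(\mathbf r_i-\mathbf r_j)$ is therefore at least $t/2$. Four integrations by parts give

$$\Big|\int_0^\infty k^3\chi(k)e^{-ikt'}dk\Big|\le C\,t'^{-4}.$$

Hence $|K_{ij}(t)|\le C\gamma t^{-4}$ and $\|K(t)\|\le C\gamma Nt^{-4}$. These times contribute at most $C\gamma L^{D-3}\le C\gamma$ to $\int\|K\|$. Combining this with Eq. (B2),

$$m(t)\equiv\gamma+\int_0^t\|K(s)\|\,ds\le\begin{cases}C\gamma\,\min\{1+t,L\}^{(D-1)/2},&D=2,3,\\[2pt] C\gamma\ln(2+t),&D=1.\end{cases}\tag{B4}$$

### B.2 Upper bounds at all times

**Rate and energy balance.** In both models $\|[X_j,\hat n]\|=1$. For operators $Y_j,Y_j'$ of norm at most 1, $|\sum_{i,j}J_{ij}\langle Y_iY'_j\rangle|\le N\|J\|$. The Heisenberg equation for $\hat n$ and Eq. (A4) give

$$|R(t)|\le2\sqrt N\,F(t)+CN\gamma\le CN\,m(t).\tag{B5}$$

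Similarly, $|\langle V\rangle_t|\le2\sqrt NF(t)$. In the full model, energy conservation therefore gives

$$|\mathcal N(t)-\langle H_B\rangle_t|\le2\sqrt N\,F(t)+CN\gamma\le CN\,m(t).\tag{B6}$$

For modes $f_j$, let $G$ be the matrix with entries $\langle f_i,h^{-1}f_j\rangle$. Then $\sum_j|f_j\rangle\langle f_j|\le\|G\|\,h$, and second quantization gives

$$\sum_j\|a(f_j)\Psi_t\|^2\le\|G\|\,\langle H_B\rangle_t .\tag{B7}$$

With $f_j=g_j$, this reads $F^2\le C\gamma\langle H_B\rangle_t$.

It follows that $\langle H_B\rangle_t\le CN$ at all times. In the full model, Eq. (B6) and $\mathcal N\le N$ give $\langle H_B\rangle_t\le CN+C\sqrt{N\langle H_B\rangle_t}$. In the rotating-wave model there are at most $N$ photons, all with $k\le\Lambda$.

**Two and three dimensions.** Equations (B4) and (B5) give $|R(t)|\le CN\gamma L^{(D-1)/2}$. Since $\gamma\ell_c^{(D-1)/2}=\gamma^{2/(D+1)}$, it remains to show that $|R(t)|\le CN\gamma^{2/(D+1)}$.

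For $D=3$, this follows from Eq. (B5) and $F^2\le C\gamma N$.

For $D=2$, split $a(g_j)=a(\theta_\eta g_j)+a((1-\theta_\eta)g_j)$. The first part contains grazing photons, which stay near the array, and we bound it by energy. Equation (B1) gives $\|M[\theta_\eta^2w/k]\|\le C\eta$. By Eq. (B7), this part contributes at most $C\sqrt{N\gamma\eta}$ to $F$.

The second part contains photons that leave the plane, and we bound it by the memory kernel. By Eq. (A1), it contributes at most $\sqrt N\int_0^\infty\|K^{\rm out}\|$. Equations (B2) and (B3) give

$$\int_0^\infty\|K^{\rm out}(s)\|\,ds\le C\gamma\int_0^{\eta^{-2}}(s^{-1/2}+\eta)\,ds+C\gamma\int_{\eta^{-2}}^\infty\frac{ds}{s^2\eta^3}\le\frac{C\gamma}\eta .$$

Thus $F\le C\sqrt N(\sqrt{\gamma\eta}+\gamma/\eta)$. Choosing $\eta=\gamma^{1/3}$ and using Eq. (B5) gives $|R(t)|\le CN\gamma^{2/3}$. In both dimensions, integration in time bounds $\mathcal N(t)$.

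**One dimension.** At fixed $q$, the transverse measure is $k\,dk$ times an angle. Applying Eq. (B1) to $\Phi=2\kappa w/[\kappa^2+(k-\omega)^2]$ therefore gives $\Gamma_{\max}(\kappa)\le C\gamma$ for every $\kappa$. Equation (A8) holds in both models, so $\langle\hat n_B\rangle_t\le CN\gamma t$.

This settles the rotating-wave model. In the full model, use Eq. (B6) and $\langle H_B\rangle\le\Lambda\langle\hat n_B\rangle$ for $t\ge1$, and Eq. (B5) for $t\le1$. Statement 1 follows.

### B.3 Lower bound for a freely decaying product state

Every plane contains a unit vector $\mathbf e$ with $|\mathbf e\cdot\boldsymbol\wp|^2\le1/2$. Choose such a vector within $\mathbb R^D$ if $D\ge2$, and perpendicular to the chain if $D=1$. Let

$$u_j(s)=e^{i(\mathbf e\cdot\mathbf r_j-s)},\qquad t\ge8,\qquad\ell=\min\{t,L\},\qquad\gamma_t=\gamma\,\ell^{(D-1)/2}.$$

**A phase-matched window.** The following is a space–time version of Knapp's example in Fourier restriction theory [13]. Fix a small constant $\epsilon_0$.

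For $D\ge2$, write $\mathbf q=(q_1,\mathbf q')$ with $q_1$ along $\mathbf e$. Define a set $\mathcal W$ of wavevectors by

$$|\mathbf q'|\le\frac{\epsilon_0}L,\qquad|\mathbf p|\le\frac{\epsilon_0}{\sqrt\ell},\qquad|q_1-q_*|\le\frac{\epsilon_0}{\max\{t,L\}},$$

where $q_*=1$ if $t\le L$, and $q_*=(1-|\mathbf q'|^2-|\mathbf p|^2)^{1/2}$ otherwise. In both cases, $|q_1-1|\le3\epsilon_0/L$ and $|k-1|\le2\epsilon_0/t$ on $\mathcal W$.

For $D=1$, define $\mathcal W$ by $|q|\le\epsilon_0/L$, $|k-1|\le\epsilon_0/t$, and an angle of at most $\epsilon_0$ between $\mathbf p$ and $\mathbf e$.

For small enough $\epsilon_0$, depending only on $r_0$ and $\chi$, every $\mathbf k\in\mathcal W$ satisfies

$$|(\mathbf k-\mathbf e)\cdot\mathbf r_j|\le\tfrac12\ \ \text{for all }j,\qquad|k-1|\,t\le\tfrac12,\qquad w(\mathbf k)\ge C^{-1}.$$

Multiplying the side lengths and using $\max\{t,L\}=tL/\ell$ gives, for each $D$,

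$$\mathrm{vol}\,\mathcal W\ge C^{-1}\,\frac{\ell^{(D-1)/2}}{Nt}.$$

On $\mathcal W$, every phase in

$$\alpha_u(\mathbf k)=g(\mathbf k)\sum_j\int_0^te^{i(\mathbf e-\mathbf k)\cdot\mathbf r_j+i(k-1)s}ds$$

has modulus at most 1. Hence $|\alpha_u|\ge|g|Nt/2$. The counter-rotating amplitude oscillates at frequency $k+1$, so $|\alpha_{\bar u}|\le2|g|N\le|g|Nt/4$. Both $\alpha_u$ and $\alpha_{u+\bar u}$ thus have squared norm at least $C^{-1}Nt\gamma_t$ on $\mathcal W$.

**Back-action.** For the product state in statement 2, write $\langle\sigma_j^-\rangle_s=\frac12u_j(s)+\delta_j(s)$, with $\delta_j(0)=0$. The Heisenberg equation gives

$$\Big|\frac d{ds}\big(e^{is}\delta_j\big)\Big|\le2\|a(g_j)\Psi_s\|+2\Big\|\sum_iJ_{ji}\sigma_i^x\Psi_s\Big\|,$$

where $J=0$ in the rotating-wave model. By Eq. (A4), $\|\delta(s)\|_2\le C\sqrt N\,t\,m(t)$ for $s\le t$. Young's inequality for the kernel $K$ then gives

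$$\|\alpha_\delta(t)\|^2\le2m(t)\int_0^t\|\delta(s)\|_2^2\,ds\le CN[t\,m(t)]^3,$$

and the same bound holds for $\bar\delta$.

The mean dipole $\langle X_j\rangle$ equals $u_j/2+\delta_j$ in the rotating-wave model, and this plus its complex conjugate in the full model. In both cases, Eq. (A3) bounds the number $n_{\mathcal W}$ of photons in the window:

$$\sqrt{n_{\mathcal W}}\ge C^{-1}\sqrt{Nt\gamma_t}-C\sqrt N\,[t\,m(t)]^{3/2}.\tag{B8}$$

These photons have $k\ge1/2$. Excitation conservation in one model, and Eq. (B6) in the other, give

$$\mathcal N(t)\ge\tfrac12n_{\mathcal W}-CN\,m(t).\tag{B9}$$

**Choice of time.** For $D=2,3$, take $t=\epsilon/\Omega_D$ with $\epsilon\le1$. Since $\gamma\ell_c^{(D-1)/2}=1/\ell_c$, we have $t\ge\epsilon\ell_c$, with equality when $L\ge\ell_c$. Consequently

$$\epsilon\min\{L,\ell_c\}\le\ell\le\min\{L,\ell_c\},\qquad\epsilon\,\Omega_D\le\gamma_t\le\Omega_D .$$

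Thus $t\gamma_t\le\epsilon$, and Eq. (B4) gives $m(t)\le C\gamma_t$. Fix $\epsilon$ so small that the second term in Eq. (B8) is at most half the first. Equation (B9) then reads

$$\mathcal N(t)\ge N\gamma_t\,(C^{-1}t-C).$$

As $\gamma\to0$, $t\ge\epsilon\ell_c$ diverges uniformly in $N$. For $\gamma$ below some $\gamma_0$, we therefore have $t\ge8$ and $\mathcal N(t)\ge c_1N\Omega_Dt$.

For $D=1$, we have $\gamma_t=\Omega_1=\gamma$, and we take $t=\gamma^{-1/2}$. By Eq. (B4), the error terms in Eqs. (B8) and (B9) have relative size $O(\gamma^{1/2}\ln^{3/2}(1/\gamma))$, uniformly in $N$. The same conclusion follows for small $\gamma$. This proves statement 2, and with it Eq. (11).
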